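\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{{\cal L}}
\newcommand{\res}{\mathop{\rm Res}\nolimits}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\noindent
{\Large {\bf Rational and algebraic solutions of the $n$-th Sawada-Kotera equations}}
\vskip 9 mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For each equation of the $n$-th Sawada-Kotera hierarchy whose order $k$ is prime to $n$, we classify the solutions that are algebraic in $x$, with no condition at infinity. They are rational in $x$ and are given by BKP Pfaffians along a curve in the space of times. Unbounded solutions exist exactly when $k<n$. The solutions that vanish at infinity come from polynomial tau-functions. For these we correct the description of Kac and van de Leur and give free coordinates.
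\end{abstract}

\section{Introduction}
Two classical Lax equations are the Korteweg-de Vries (KdV) equation, with Lax operator $\partial^2+u$, and the Sawada-Kotera equation \cite{SK}
\begin{equation}\label{SK}
u_t+15(uu_{xxx}+u_xu_{xx}+3u^2u_x)+u_{xxxxx}=0,
\end{equation}
with Lax operator $\partial^3+3u\partial$. Here $\partial=\partial/\partial x$.

Recall that \eqref{SK} belongs to a two-parameter family \cite{DJKM}. For a pseudodifferential operator $A$ put $A^\dagger=\partial^{-1}A^*\partial$, and let
\begin{equation}\label{L}
\cL=\partial^n+u_{n-2}\partial^{n-2}+\cdots+u_1\partial+u_0,\qquad \cL^\dagger=(-1)^n\cL,\qquad n\ge3 .
\end{equation}
The symmetry makes $u_0$ independent of $x$, and zero for odd $n$. It is usually set to zero for even $n$ as well, but we do not need this. The $n$-th reduced BKP hierarchy, or $n$-th Sawada-Kotera hierarchy, consists of the equations
\begin{equation}\label{Lax}
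\frac{\partial\cL}{\partial t}=[P,\cL],\qquad P=(\cL^{k/n})_{\ge0},\qquad k\mbox{ odd}.
\end{equation}
The case $(n,k)=(3,5)$ is \eqref{SK}, with time $9t$.

The decaying rational solutions of KdV were found in \cite{AMM}, \cite{AM}. Those of the KP hierarchy are parametrized by the adelic Grassmannian \cite{Kr}, \cite{W1}, \cite{W2}. For the Gelfand-Dickey hierarchies, see \cite[Theorem 8.1]{I} in the decaying case and \cite{GUW} in the bounded stationary case. Special polynomials that solve \eqref{SK} were studied in \cite{DK}. Kac and van de Leur \cite{KL} described the polynomial tau-functions of the $n$-th Sawada-Kotera hierarchy as Pfaffians, labeled by strict partitions that satisfy a shift condition. Such a tau-function solves all the equations \eqref{Lax} simultaneously, and the corresponding $u_j$ are rational and vanish at $x=\infty$.

Here we assume only one equation \eqref{Lax}, with $k\ge3$ prime to $n$, and only that the $u_j$ are algebraic in $x$. We classify all such solutions (see Theorem \ref{main}). They correspond to pairs $(W,F)$, where $W$ is a BKP point of the adelic Grassmannian and $F$ is a differential operator in the spectral variable $z$ that preserves $W$. The polynomial tau-functions of the hierarchy form the case $F=z^n$.

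When $k<n$, the operator $F$ can have positive order, and the solution then grows at infinity (see Corollary \ref{cgrowth}). The shift condition no longer applies to these solutions. For instance, for odd $n>k$ every Schur $Q$-function occurs (see Corollary \ref{cone}). We also find all algebraic solutions of \eqref{SK} (see Corollary \ref{cSK}). Along the way we parametrize the polynomial tau-functions bijectively (see Theorem \ref{poly}). This repairs the main theorem of \cite{KL}, which omits some constraints when $n\ge4$ (see Remark \ref{counter}).

Several ideas come from earlier work. Trivial monodromy was used to classify rational Schr\"odinger operators in \cite{DG}, and in \cite{O} for potentials of quadratic growth. Invariant spaces of singular functions appear in \cite{GN}. Operators in $z$ that preserve a point of the Grassmannian go back to \cite{KS}, and are used for adelic points in \cite{BHY}, \cite{KM}. For \eqref{SK} itself, the absence of branch points also follows from the meromorphic continuation theorems in \cite{DSS}.

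\section{The BKP hierarchy and its adelic tau-functions}
This section recalls the adelic Grassmannian and puts its BKP part in the form we need.

Let $\K$ be a field of characteristic zero and $O=\K[[y]]$. For a subspace $V\subset\K((y))$, let $S(V)$ be the set of orders of its non-zero elements. A set $S\subset\Z$ is {\it balanced} if $S=\{j-\nu_{j+1}\mid j\ge0\}$ for a partition $\nu$. We call $V$ a {\it lattice} of type $\nu$ if it contains some $y^NO$ and $S(V)$ is this set. A lattice contained in another lattice is equal to it.

A subset of $\Z$ that is bounded below and contains all large integers has the form $S=\gamma+S'$ with $S'$ balanced. If $S+n\subset S$, then
\begin{equation}\label{sum}
\sum_{s\in S\setminus(S+n)}s=\frac{n(n-1)}2+n\gamma .
\end{equation}
Indeed, this is clear for $S'=\Z_{\ge0}$, and the sum $\sum_s s(1_S(s)-1_S(s-n))$ does not change when one element of $S$ is moved.

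An {\it adelic point} $W$ is a family of lattices $W_\zeta\subset\C((z-\zeta))$, $\zeta\in\C$, almost all equal to $\C[[z-\zeta]]$. A meromorphic function of $z$ {\it belongs to} $W$ if its expansion at each $\zeta$ lies in $W_\zeta$. Let $\xi=t_1z+t_3z^3+\cdots$ be an odd polynomial, and put $t_1=x$. We use the following results of \cite{SW}, \cite{W1}, \cite{W2}.
\begin{itemize}
\item[(W1)] For all but finitely many $x$, there is exactly one function $\psi_W=e^\xi\rho$ that belongs to $W$, with $\rho$ rational in $z$ and equal to $1$ at $z=\infty$. It depends rationally on the times, apart from the factor $e^\xi$. One has
\[
\psi_W=Ke^\xi,\qquad K=1+\sum_i a_i(x)b_i(\partial)=1+\kappa\partial^{-1}+\cdots,
\]
where the sum is finite and $a_i,b_i$ are rational and vanish at infinity. Moreover, $\partial\psi_W/\partial t_j=B_j\psi_W$ with $B_j=(K\partial^jK^{-1})_{\ge0}$. Finally, $-\kappa$ is the logarithmic derivative of a polynomial in $x$, whose degree is the sum of the sizes of the types of the $W_\zeta$.
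\item[(W2)] There is an involution $\beta$ of the set of adelic points such that $\psi_W(z,x)=\psi_{\beta(W)}(x,z)$ for $\xi=xz$.
\item[(W3)] Let $W^*_{-\zeta}$ consist of all $g$ with $\res_\zeta f(z)g(-z)dz=0$ for every $f\in W_\zeta$. For $\xi=xz$, the operator attached to $W^*$ is $(K^*)^{-1}$.
\end{itemize}

\begin{lemma}\label{basic}
(a) Suppose that $e^\xi$ times a rational function of $x,z$ belongs to $W$ for generic $x$. Then this product equals $D\psi_W$ for a unique differential operator $D$ in $x$ with rational coefficients.

(b) Let $F$ be a differential operator in $z$ with rational coefficients. Then $F\psi_W$ belongs to $W'$ for generic $x$ if and only if $FW_\zeta\subset W'_\zeta$ for all $\zeta$.
\end{lemma}
\pf (a) The functions $\partial^j\psi_W=e^\xi(z^j+\cdots)$ belong to $W$. Subtracting a combination of them leaves $e^\xi O(z^{-1})$, which is zero by the uniqueness in (W1).

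(b) If $F\psi_W$ belongs to $W'$, then so do all $F\partial^j\psi_W$. For a fixed generic $x$, the $\partial^j\psi_W$ span all functions in $e^\xi\C(z)$ that belong to $W$. These are dense in each $W_\zeta$, by the Chinese remainder theorem. The converse is clear.\epf

Choose a finite set $\Sigma=-\Sigma$ that contains $0$ and all $\zeta$ with $W_\zeta\ne\C[[z-\zeta]]$. Regard $W$ as a subspace of $\bigoplus_{\zeta\in\Sigma}\C((z-\zeta))$, which carries the symmetric form
\begin{equation}\label{form}
(f,g)=\sum_{\zeta\in\Sigma}\res_\zeta f(z)g(-z)\frac{dz}z .
\end{equation}
Then $U:=W^\perp=zW^*$. We say that $W$ is {\it of type B} if $U\subset W$. This means that $W_{-\zeta}=W_\zeta^\perp$ for $\zeta\ne0$, and that $U_0=W_0^\perp$ is isotropic. In that case
\[
S(U_0)=S_\lambda:=\{-\lambda_1,\ldots,-\lambda_m\}\cup\{j>0\mid j\ne\lambda_1,\ldots,\lambda_m\}
\]
for a strict partition $\lambda$, and $S(W_0)=S_\lambda\cup\{0\}$.

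\begin{lemma}\label{typeB}
The point $W$ is of type B if and only if $K^\dagger=K^{-1}$ for $\xi=xz$. This identity then holds for all odd $\xi$.
\end{lemma}
\pf By Lemma \ref{basic}, $zW^*\subset W$ if and only if $z\psi_{W^*}=D\psi_W$ for some $D$. Since $(K^*)^{-1}=1+\kappa\partial^{-1}+\cdots$, the only possibility is $D=\partial$. So the condition reads $(K^*)^{-1}\partial=\partial K$, which is $K^\dagger=K^{-1}$. The last claim holds because multiplication by $e^{-\xi}$ preserves \eqref{form}.\epf

Let $W$ be of type B, and let $W^\circ$, $U^\circ$ be the spaces of the trivial adelic point. Choose $g_1,\ldots,g_m\in U$, each supported at one point of $\Sigma$, which form a basis of $U/(U\cap U^\circ)$. Put $v_i=e^{-\xi}g_i$. Let $v_i^-$ be the rational function that vanishes at infinity and has the same principal parts as $v_i$. Define
\[
\epsilon_i=(1,v_i),\qquad M_{ij}=(v_i^-,v_j),\qquad \Omega=M-M^T,
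\]
\begin{equation}\label{Pf}
\tau_W={\rm Pf}\,\Omega\quad(m\mbox{ even}),\qquad
\tau_W={\rm Pf}\begin{pmatrix}\Omega&\epsilon\\-\epsilon^T&0\end{pmatrix}\quad(m\mbox{ odd}).
\end{equation}
There are equally many $g_i$ at $\zeta$ and at $-\zeta$. Hence the exponentials cancel, and $\tau_W$ is a polynomial in the coefficients of $\xi$.

\begin{proposition}\label{pfaff}
One has $\psi_W=e^\xi\big(1-\sum_i(\epsilon^TM^{-1})_i\,v_i^-\big)$ and $\kappa=-2\partial\log\tau_W$. If $W$ has strict partition $\lambda$ at $0$ and types $\nu^{(i)}$ at points $\zeta_i\ne 0$, one from each pair $\pm\zeta_i$, then $\deg_x\tau_W=|\lambda|+\sum_i|\nu^{(i)}|$.
\end{proposition}
\pf An isotropic vector of $W^\circ=U^\circ\oplus\C1$ lies in $U^\circ$, so the $g_i$ are independent modulo $W^\circ$. Counting dimensions gives
\begin{equation}\label{Wg}
W=\big(W^\circ+{\rm span}\{g_i\}\big)\cap\{g_i\}^\perp .
\end{equation}
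Hence $\rho=1+\sum c_iv_i^-$, where the $c_i$ solve $c^TM=-\epsilon^T$. By uniqueness, $M$ is invertible for generic $x$.

By the residue theorem, rational functions that vanish at infinity are orthogonal to each other and to $1$. So $v_i-v_i^--\epsilon_i\in U^\circ$, and $(v_i,v_j)=0$ becomes $M+M^T+\epsilon\epsilon^T=0$. Therefore $\det 2M=\det(\Omega-\epsilon\epsilon^T)=\pm\tau_W^2$.

Let $d_i=\lim_{z\to\infty}zv_i^-$. We have $\partial v_i=-zv_i$ and $(zv_i)^-=zv_i^--d_i$. Since multiplication by $z$ is skew, $\partial M_{ij}=d_i\epsilon_j$. Thus
\[
\kappa=c^Td=-\epsilon^TM^{-1}d=-\partial\log\det M .
\]
The degree follows from (W1), since the type of $W_0$ has size $2|\lambda|$ and the types at $\pm\zeta_i$ have equal size.\epf

For $\Sigma=\{0\}$ and $g_i(-z)=z^{-\lambda_i}\exp\sum_lc_{li}z^l$, formula \eqref{Pf} is, up to a constant, the Pfaffian of \cite[Theorem 6]{KLB}. By that theorem, these are all the polynomial tau-functions of the BKP hierarchy. The wave function of $\tau_W$ is $\psi_W$, and $U$ is its annihilator in the fermionic picture. In particular, $\tau_W$ up to a scalar and $W$ determine each other.

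\section{The polynomial tau-functions and their free coordinates}
Let $\Sigma=\{0\}$ and $n\ge1$. By Lemma \ref{basic}, $K\partial^nK^{-1}$ is a differential operator if and only if $z^nW\subset W$, that is, $z^nU\subset U$. This forces
\begin{equation}\label{shift}
S_\lambda+n\subset S_\lambda,
\end{equation}
which is the shift condition of \cite{KL}.

Assume \eqref{shift}. Take the largest part of $\lambda$ in each residue class modulo $n$ that occurs. Call these parts $\mu_1>\cdots>\mu_q$, and write $\mu_a=\lambda_{i_a}$. Put
\[
G_a=z^{-\mu_a}+\sum_{j>-\mu_a,\ j\notin S_\lambda}\gamma_{a,j}z^j,\qquad
g_i=z^{ln}G_a\quad\mbox{if }\lambda_i=\mu_a-ln .
\]
Consider the equations
\begin{equation}\label{iso}
(z^{ln}G_a,G_b)=0,\qquad a\le b,\quad 0\le ln<\mu_a+\mu_b,\quad ln\mbox{ even if }a=b .
\end{equation}

\begin{theorem}\label{poly}
The equations \eqref{iso} express the constants $\gamma_{b,\mu_a-ln}$ recursively as polynomials in the remaining $\gamma$'s, which are free. The number of free constants is
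\[
d_n(\lambda)=\sum_a(\mu_a+i_a)-\sum_{a<b}\Big\lceil\frac{\mu_a+\mu_b}n\Big\rceil-\sum_a\Big\lceil\frac{2\mu_a}{{\rm lcm}(2,n)}\Big\rceil .
\]
Formula \eqref{Pf} gives a bijection from $\bigsqcup_\lambda\C^{d_n(\lambda)}$, with $\lambda$ subject to \eqref{shift}, onto the polynomial tau-functions of the $n$-th Sawada-Kotera hierarchy, taken up to scalars.
\end{theorem}
\pf Let $U$ be isotropic and $z^n$-stable, with $S(U)=S_\lambda$. Gaussian elimination shows that $U$ contains unique elements of the form $G_a$. They satisfy \eqref{iso}, and they determine $U$ by \eqref{Wg}.

Conversely, assume \eqref{iso}. Then $E=\sum_a\C[z^n]G_a$ is isotropic. Indeed, the products with $a=b$ and $ln$ odd vanish because $z$ is skew, and those with $ln>\mu_a+\mu_b$ vanish because of their order. The case $ln=\mu_a+\mu_b$ is excluded by \eqref{shift}. The space $U=E+(U^\circ\cap E^\perp)$ is isotropic and $z^n$-stable. It equals ${\rm span}\{g_i\}+(U^\circ\cap\{g_i\}^\perp)$, so $S(U)=S_\lambda$.

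It remains to solve \eqref{iso}. Give $\gamma_{a,j}$ the weight $\mu_a+j$. The equation with labels $(a,b,l)$ is homogeneous of weight $\mu_a+\mu_b-ln$. It has the form
\[
(-1)^{\mu_a-ln}\gamma_{b,\mu_a-ln}+(-1)^{\mu_b}\gamma_{a,\mu_b-ln}+(\mbox{products of constants of lower weight})=0 .
\]
Both constants do occur in the $G$'s, because $S_\lambda\cap(-S_\lambda)=\emptyset$. For $a=b$ the two linear terms are equal. The $\mu_a$ are distinct modulo $n$, so different equations have different first terms. For the same reason, the second term of an equation with $a<b$ is not the first term of any equation. Hence the system is solved by induction on the weight. Finally, $G_a$ contains $\mu_a+i_a$ constants, and subtracting the number of equations gives $d_n(\lambda)$.\epf

\begin{remark}\label{counter}
{\rm Theorem 9 of the preprint version of \cite{KL} imposes only the conditions $(g_i,g_j)=0$. These miss one equation of \eqref{iso} when the least positive residues of $\mu_a$ and $\mu_b$ add up to more than $n$. For $n=3$ that equation is void. For $n=4$ and $\lambda=(3)$, that theorem admits
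\[
\tau=\tfrac16t_1^3+ct_1+t_3
\]
for every $c$. Here $g_1=z^{-3}+cz^{-1}+\cdots$ and $(z^4g_1,g_1)=-2c$, so $\tau$ is $4$-reduced only for $c=0$. The same problem arises for $\lambda=(n-1)$ when $n\ge4$ is even, and for $\lambda=(n-1,n-2)$ when $n\ge5$ is odd.}
\end{remark}

\section{The $n$-th Sawada-Kotera equations and their singularities}
From now on $n\ge3$, and $k\ge3$ is odd and prime to $n$. On $\K((y))$ put $\theta=y\partial$ and $\omega(f,g)=\res f\,dg$. The symmetry in \eqref{L} says that
\begin{equation}\label{omega}
\omega(\cL f,g)=(-1)^n\omega(f,\cL g).
\end{equation}

\begin{lemma}\label{static}
An operator \eqref{L} with coefficients in $\K((y))$ preserves at most one lattice $V$. If it preserves $V$, then $\omega(V,V)=0$.
\end{lemma}
\pf Write $\cL=y^{-n'}I(\theta)$ plus terms with higher powers of $y$. Here $n'\ge n$, $I\ne0$ and $\deg I\le n$. Let $V'\subset V$ be a stable subspace that contains some $y^NO$, and put $S=S(V')$. Then $I$ vanishes on $S\setminus(S+n')$, which has at least $n'$ elements. So $n'=n$, $S+n\subset S$, and these elements are all the roots of $I$. The roots add up to $n(n-1)/2$, since $\cL$ has no term in $\partial^{n-1}$. By \eqref{sum}, $S$ is balanced, hence $V'=V$.

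Applying this to the intersection of two stable lattices gives uniqueness. It also shows that $V=\sum_j\cL^j(y^NO)$ for every large $N$. For $f\in y^NO$ and $g\in V$ we have $\omega(\cL^jf,g)=\pm\omega(f,\cL^jg)$. This is zero for large $N$, because the poles in $V$ have bounded order.\epf

We call an operator with rational coefficients {\it monodromy-free} if it preserves a lattice at every finite point.

In the rest of this section, $\K$ is the algebraically closed field of convergent Puiseux series in $t$. Let $x_0\in\K$ and $y=x-x_0$. Let a dot denote the $t$-derivative at fixed $y$. Then \eqref{Lax} becomes
\begin{equation}\label{Laxy}
\dot\cL=[\tilde P,\cL],\qquad\tilde P=P+\dot x_0\partial .
\end{equation}
Recall that the coefficient of $\partial^{k-i}$ in $P$ is a differential polynomial, homogeneous of degree $i$ when $\partial^lu_j$ is given degree $n-j+l$. The next lemma uses a Newton polygon argument, as in \cite{D}.

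\begin{lemma}\label{newton}
Let $\cL$ satisfy \eqref{Lax}.

(a) If all $u_j\in\K((y^{1/e}))$, then $u_j=O(y^{j-n})$ at $y=0$.

(b) If all $u_j\in\K(x)$, then at $x=\infty$
\begin{equation}\label{growth}
u_j=O\big(x^{(n-j)/(k-1)}\big).
\end{equation}
\end{lemma}
\pf In case (b) take $x_0=0$. Let $\deg$ denote the order of the pole at the point in question, and put $s=\max_j\deg u_j/(n-j)$. Suppose that $s>1$ in case (a), or $s>1/(k-1)$ in case (b). Give a function the weight $\deg$, and give $\partial$ the weight $s$.

Then $\cL$ and $\tilde P$ have weights $ns$ and $ks$. Their top symbols $\ell(y,\eta)$ and $\pi(y,\eta)$ are monic in $\eta$, of degrees $n$ and $k$. The top component of $[\tilde P,\cL]$ is $\pi_\eta\ell_y-\pi_y\ell_\eta$. Its weight is $(n+k-1)s+1$ in case (a) and $(n+k-1)s-1$ in case (b). This exceeds $ns$, which bounds the weight of $\dot\cL$, so the component vanishes.

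Euler's identity now gives $n\ell\pi_\eta=k\pi\ell_\eta$, whence $\pi^n=\ell^k$. Since $n$ and $k$ are coprime, $\ell$ is the $n$-th power of a linear polynomial in $\eta$. As $\ell$ has no term in $\eta^{n-1}$, we get $\ell=\eta^n$. This contradicts the choice of $s$.\epf

\begin{proposition}\label{local}
If $\cL$ satisfies \eqref{Lax} and all $u_j\in\K((y^{1/e}))$, then all $u_j\in\K((y))$, and $\cL$ preserves a lattice.
\end{proposition}
\pf By Lemma \ref{newton}, we can write $\cL=\sum_{\sigma\ge0}\cL_\sigma$ and $\tilde P=\sum_{\sigma\ge0}P_\sigma$, with
\[
\cL_\sigma=y^{\sigma-n}I_\sigma(\theta),\qquad P_\sigma=y^{\sigma-k}J_\sigma(\theta).
\]
The polynomials $I=I_0$ and $J=J_0$ are monic of degrees $n$ and $k$, and $\deg I_\sigma\le n-2$ for $\sigma>0$.

{\it Step 1: the exponents.} The lowest terms of \eqref{Laxy} give $[P_0,\cL_0]=0$, that is,
\[
I(s-k)J(s)=J(s-n)I(s).
\]
Let $i(s)$ and $j(s)$ be the multiplicities of $s\in\K$ as a root of $I$ and of $J$. Then $i(s)-i(s-k)=j(s)-j(s-n)$. Summing over shifts by multiples of $n$ and $k$, we get
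\[
m(s):=\sum_{l\ge0}i(s-ln)=\sum_{l\ge0}j(s-lk).
\]
So $m$ does not decrease under $s\mapsto s+n$ or $s\mapsto s+k$. On each coset of $\Z$ it is eventually periodic with both periods, hence eventually constant. The constant is the number of roots of $I$ in the coset, divided by $n$. Therefore only one coset contains roots, and $m$ is the characteristic function of a subset $S$ of that coset.

We conclude that $S+n\subset S$ and $S+k\subset S$. The roots of $I$ and $J$ are simple, and they form the sets $S\setminus(S+n)$ and $S\setminus(S+k)$. The roots of $I$ add up to $n(n-1)/2$, so by \eqref{sum} $S$ is a balanced subset of $\Z$.

{\it Step 2: there is no branching.} Suppose that $\cL_\sigma\ne0$ for some $\sigma\notin\Z$, and take the least such $\sigma$. Then $P_{\sigma'}=0$ for non-integral $\sigma'<\sigma$, and \eqref{Laxy} gives
\begin{equation}\label{cocycle}
[P_0,\cL_\sigma]=[\cL_0,P_\sigma].
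\end{equation}
We work in the ring of finite sums of terms $y^aR(\theta)$ with $R$ rational, where $R(\theta)y^a=y^aR(\theta+a)$. Put
\[
\phi(s)=\prod_{j\ge0,\ j\notin S}(s-j)\prod_{j<0,\ j\in S}(s-j)^{-1}.
\]
Comparing roots shows that $\cL_0=\phi(\theta)\partial^n\phi(\theta)^{-1}$ and $P_0=\phi(\theta)\partial^k\phi(\theta)^{-1}$. Since $\partial^N=y^{-N}\theta(\theta-1)\cdots(\theta-N+1)$, both $Q=\phi(\theta)\partial^N$ and $Q'=\partial^N\phi(\theta)^{-1}$ are differential operators for large $N$. So $A=Q'\cL_\sigma Q$ and $B=Q'P_\sigma Q$ lie in ${\cal D}=y^\sigma\K[y,y^{-1}][\partial]$. By \eqref{cocycle}, $[\partial^k,A]=[\partial^n,B]$.

Let $\sf p$ be right multiplication by $\partial$ on $\cal D$, and let ${\sf q}={\rm ad}\,\partial$. Because $\sigma\notin\Z$, the space $\cal D$ is a free module of rank one over $\K[{\sf p},{\sf q},{\sf q}^{-1}]$. The elements
\[
{\rm ad}\,\partial^n=({\sf p}+{\sf q})^n-{\sf p}^n,\qquad {\rm ad}\,\partial^k=({\sf p}+{\sf q})^k-{\sf p}^k
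\]
are coprime in this ring, since their only common linear factor is the unit $\sf q$. Hence $A=[\partial^n,C]$ for a homogeneous $C\in\cal D$. It follows that $\cL_\sigma=[\cL_0,y^\sigma R(\theta)]$, where $y^\sigma R(\theta)=Q'^{-1}CQ^{-1}$. Explicitly,
\[
I_\sigma(s)=I(s+\sigma)R(s)-I(s)R(s-n).
\]

The poles of $R$ lie in $\Z\cup(\Z-\sigma)$, and the roots of $I$ are integers. If $R$ had a pole in $\Z$, the least one would be a pole of $I_\sigma$. If $R$ had a pole in $\Z-\sigma$, the greatest one, increased by $n$, would be a pole of $I_\sigma$. So $R$ is a non-zero polynomial, say of degree $d$. The coefficient of $s^{n+d-1}$ in $I_\sigma$ is then $n(\sigma+d)\ne0$ times the leading coefficient of $R$. This contradicts $\deg I_\sigma\le n-2$.

{\it Step 3: the lattice.} Let $s_0$ be the largest root of $I$. For $N>s_0$, the map $\cL:y^NO\to y^{N-n}O$ is bijective. So the spaces $\cL^j(y^NO)$ increase with $j$, and their union $V$ does not depend on $N>s_0$. The operator $f\mapsto\dot f-\tilde Pf$ commutes with $\cL$ and maps $y^{N+k}O$ into $y^NO$. Hence it preserves $V$, as does $\cL$.

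Consequently, if $s\in S(V)$, then $s-n\in S(V)$ unless $I(s)=0$, and $s-k\in S(V)$ unless $J(s)=0$. This gives $S\subset S(V)$. Suppose that some $s\in S(V)$ is not in $S$. Then none of the numbers $s-an-bk$, $a,b\ge0$, is in $S$, so all of them are in $S(V)$. As $n$ and $k$ are coprime, $S(V)$ contains all sufficiently negative integers.

On the other hand, the bijectivity above provides series $h_l$ of order $s_0+ln$, $l\ge0$, with $\cL h_0=0$ and $\cL h_l=h_{l-1}$. By \eqref{omega}, $\omega(\cL^jf,h_l)=0$ for $j>l$, so $\omega(V,h_l)=0$. Thus $-s_0-ln\notin S(V)$ for all large $l$, a contradiction. Therefore $S(V)=S$, and $V$ is a lattice.\epf

\section{The $n$-th Sawada-Kotera equations and their algebraic solutions}
Consider a solution of \eqref{Lax} that is holomorphic near a point $(x_*,0)$. We call it {\it algebraic in $x$} if each $u_j$ is a root of a non-zero polynomial whose coefficients are polynomial in $x$ and holomorphic in $t$.

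On differential operators in $z$, let $\dagger$ be the anti-involution with $z^\dagger=-z$ and $(z\partial_z)^\dagger=-z\partial_z$. It is the adjoint with respect to \eqref{form}.

\begin{definition}
Let $W$ be an adelic point of type B, and let $F=\sum_{j=0}^rF_j(z)\partial_z^j$ have rational coefficients, with $F_r\ne0$. The pair $(W,F)$ is admissible if
\begin{itemize}
\item[(i)] $FW_\zeta\subset W_\zeta$ for all $\zeta$;
\item[(ii)] $F^\dagger=(-1)^nF$;
\item[(iii)] $F_j=z^{n-(k-1)j}(h_j+O(z^{-1}))$ at infinity, with $h_j\in\C$ and $h_0=1$.
\end{itemize}
\end{definition}

Put $f(X,z)=\sum F_j(z)X^j$ and $h(s)=\sum h_js^j$. Define $T(z,t)=T_1z+T_3z^3+\cdots+T_kz^k$ and $\alpha(t)$ by
\begin{equation}\label{ODE}
\frac{\partial T}{\partial t}=\Big[f\Big(\frac{\partial T}{\partial z},z\Big)^{k/n}\Big]_{>0},\qquad T(z,0)=0,\qquad\alpha=h(kT_k)^{1/n},\quad\alpha(0)=1 .
\end{equation}
Here the power is expanded at $z=\infty$ with leading term $\alpha^kz^k$, and $[\ ]_{>0}$ keeps the positive powers of $z$. We check below that the right side is odd in $z$. The system is solved by quadratures. First,
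\[
t=\int_0^{T_k}h(ks)^{-k/n}ds .
\]
Then each $T_j$ with $j<k$ satisfies a linear equation whose coefficients depend on the $T_i$ with $i>j$.

\begin{theorem}\label{main}
Let $n\ge3$, and let $k\ge3$ be odd and prime to $n$.

(a) Let $(W,F)$ be admissible, and let $\Psi$ be $\psi_W$ taken at $\xi=\alpha xz+T(z,t)$. There is a unique differential operator $\cL$ in $x$ with $\cL\Psi=F\Psi$. It has the form \eqref{L}, is rational in $x$, and solves \eqref{Lax}. Up to a polynomial in $x$ of degree at most one,
\[
u_{n-2}=2n\,\frac{\partial^2}{\partial x^2}\log\tau_W(\alpha x+T_1,T_3,\ldots,T_k,0,\ldots).
\]

(b) The map $(W,F)\mapsto\cL|_{t=0}$ is a bijection from the admissible pairs onto the monodromy-free operators \eqref{L} with rational coefficients that satisfy \eqref{growth}.

(c) Every solution of \eqref{Lax} that is algebraic in $x$ is rational in $x$. After the shift $t\mapsto t+t_0$, with any sufficiently small $t_0\ne0$, it is the solution attached to a unique admissible pair.
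\end{theorem}
\pf (a) Define $\hat F$ by $\hat Fe^\xi=Fe^\xi$. Then
\[
\hat F=\sum_j X^jF_j(\partial),\qquad X=t_1+3t_3\partial^2+\cdots+kt_k\partial^{k-1}.
\]
The map $F\mapsto\hat F$ is an injective anti-homomorphism, with $z\mapsto\partial$ and $z\partial_z\mapsto X\partial$. Since $(X\partial)^\dagger=-X\partial$, it commutes with $\dagger$.

We have $F\psi_W=K\hat FK^{-1}\psi_W$. By (i) and Lemma \ref{basic}, $K\hat FK^{-1}$ is a differential operator with rational coefficients. By (ii) and Lemma \ref{typeB}, it has the symmetry in \eqref{L}. By (iii), its leading term is $h(kt_k)\partial^n$. The substitution $t_1=\alpha x+T_1$, $t_j=T_j$ makes it monic, and the symmetry then excludes a term in $\partial^{n-1}$. This gives $\cL$. The formula for $u_{n-2}$ follows from Proposition \ref{pfaff}, because the coefficient of $\partial^{n-2}$ in $\hat F$ is at most linear in $t_1$.

Expand all coefficients at $x=\infty$, and give $x$ the weight $k-1$ and $\partial$ the weight $1$. Write $\eta$ for the symbol of $\partial$. If two operators have weights at most $a$ and $b$, the symbol of their product is the product of their symbols modulo weight $\le a+b-k$. Also, $\dagger$ acts on a symbol of weight at most $a$ by $\eta\mapsto-\eta$, modulo weight $\le a-k$. Hence (ii) gives
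\[
f(x,-\eta)\equiv(-1)^nf(x,\eta)\quad\mbox{modulo weight}\le n-k .
\]
So $f(T_z,z)$ is $z^n$ times an even series, up to $O(z^{n-k})$. The right side of \eqref{ODE} is therefore odd, as claimed.

By (W1), $K-1$ has weight at most $-k$. So $\cL$ has weight at most $n$, which is \eqref{growth}. Modulo weight $\le n-k$, its symbol is $f(\alpha x+T_z,z)$, taken at $z=\eta/\alpha$. By homogeneity $\cL^{1/n}$ has weight at most $1$. It follows that the symbol of $\cL^{k/n}$ is $f(\alpha x+T_z,z)^{k/n}$, modulo weight $\le0$.

For an operator $A$, let $\langle A\rangle$ be the sum of the terms $x^0\eta^j$, $j>0$, in its symbol. By \eqref{ODE}, we have shown that
\begin{equation}\label{bracket}
\langle P\rangle=T_t(\eta/\alpha,t).
\end{equation}
On the other hand, (W1) gives $\Psi_t=P'\Psi$, with
\[
P'=\frac{\alpha_t}\alpha\,x\partial+\sum_j\frac{dT_j}{dt}B_j ,
\]
where the $B_j$ are written in the variable $x$. Since $F$ commutes with $\partial_t$ and with $P'$, we get $\cL_t=[P',\cL]$.

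This commutator has order at most $n-2$, so the leading coefficient of $P'$ does not depend on $x$. Subtracting a multiple of some $(\cL^{j/n})_{\ge0}$ and repeating, we find
\[
P'=\sum_{j=0}^kc_j(t)(\cL^{j/n})_{\ge0}.
\]
The coefficients of $B_j-\alpha^{-j}\partial^j$ vanish at $x=\infty$, so $\langle P'\rangle=T_t(\eta/\alpha,t)$. For $j\ge1$, the polynomial $\langle(\cL^{j/n})_{\ge0}\rangle$ is monic of degree $j$. Comparing with \eqref{bracket} gives $P'=P+c_0$, which proves \eqref{Lax}.

(b) Take $t=0$, so that $\xi=xz$, and write $\psi=\psi_W$. By (W2), the function $\cL\psi=F\psi$ belongs to $\beta(W)$ as a function of $x$. By Lemma \ref{basic}(b), with $x$ and $z$ interchanged, $\cL$ preserves the lattices of $\beta(W)$. So $\cL$ is monodromy-free. By Lemma \ref{static} it determines $\beta(W)$, and hence also $W$, $K$ and $\hat F=K^{-1}\cL K$. This proves injectivity.

Conversely, let $\cL$ be monodromy-free and satisfy \eqref{growth}. Its lattices form an adelic point $V$ in the variable $x$. Put $W=\beta(V)$ and $\psi=\psi_W$. Lemma \ref{basic}(a), applied to $V$, gives $\cL\psi=F\psi$ for a differential operator $F$ in $z$. Then (i) holds by Lemma \ref{basic}(b). The operator $\hat F=K^{-1}\cL K$ is monic of order $n$ and has weight at most $n$, which is (iii).

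By Lemma \ref{static}, the residues of $\psi(x,z)\,\partial\psi(x,w)\,dx$ at all finite points vanish. Differentiate $m$ times in $z$ and set $z=-w$. The result is a rational form in $x$, so its residue at infinity vanishes too. Expanding in $w^{-1}$ and integrating by parts, we obtain
\[
0=\res_{x=\infty}(Kx^me^{-xw})(\partial Ke^{xw})\,dx=\res_{x=\infty}x^me^{-xw}(K^*\partial Ke^{xw})\,dx
\]
for all $m\ge0$. Thus the coefficients of $K^*\partial K$ contain no negative powers of $x$. Those of $K^*\partial K-\partial$ vanish at infinity, so $K^*\partial K=\partial$, that is, $K^\dagger=K^{-1}$. Hence $W$ is of type B by Lemma \ref{typeB}, and (ii) follows from the symmetry of $\cL$.

(c) Let $\K$ be the field of convergent Puiseux series in $t$. The $u_j$ generate a finite extension of $\K(x)$. Each place of it over a point $x_0\in\K$ gives an embedding into some $\K((y^{1/e}))$. This embedding respects $\partial_x$ and $\partial_t$, because derivations extend uniquely to algebraic extensions. By Proposition \ref{local}, the place is unramified. The affine line has no non-trivial unramified covers in characteristic zero, so $u_j\in\K(x)$.

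By Lemma \ref{newton} and Proposition \ref{local}, $\cL$ satisfies \eqref{growth} and preserves a lattice at each pole. The poles and the echelon bases of the lattices involve finitely many elements of $\K$. Stability is a finite set of polynomial identities in these elements and the Laurent coefficients of the $u_j$. For small $t_0\ne0$ all of them are holomorphic at $t_0$ and the poles are distinct, so $\cL|_{t=t_0}$ is monodromy-free.

By (b), this operator comes from a unique admissible pair. Equation \eqref{Lax} determines the Taylor series in $t$ of a solution from its initial value. Hence the given solution coincides with the one constructed in (a).\epf

\begin{remark}
{\rm Coprimality cannot be dropped. Let $d=\gcd(n,k)>1$, and take any operator of the form \eqref{L} of order $d$, with arbitrary coefficients. Its $(n/d)$-th power is a stationary solution of \eqref{Lax}.}
\end{remark}

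\begin{corollary}\label{cgrowth}
The order $r$ of $F$ is the largest degree at infinity of the coefficients of $\cL|_{t=0}$. It takes exactly the values $0\le r\le(n-1)/(k-1)$. In particular, \eqref{Lax} has rational solutions that are unbounded at $x=\infty$ if and only if $k<n$.
\end{corollary}
\pf We have $K\hat FK^{-1}=x^rF_r(\partial)+O(x^{r-1})$. Since $u_0$ is constant, \eqref{growth} gives the bound. Each $r\ge1$ in this range is attained, by Theorem \ref{main}(b). For odd $n$ take $\partial^n+x^r\partial$, and for even $n$ take $\partial^n+(x^r\partial+\partial x^r)\partial$. In the second case \eqref{growth} holds because $r(k-1)$ is even, hence at most $n-2$.\epf

We now list the admissible pairs with $r=0$, and the generic ones with $r=1$. If $2k>n+1$, no larger $r$ occurs. In the remaining cases Theorem \ref{main} classifies the solutions by pairs, but we do not have a closed list of those pairs.

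Let $r=0$. An operator of multiplication that preserves a lattice has no pole there. So $F=p(z)$ is a monic polynomial of degree $n$, with $p(-z)=(-1)^np(z)$. In this case $\alpha=1$ and $T=t\,[p^{k/n}]_{>0}$. Write $p-p(\zeta)=w^{m_\zeta}$ in a local coordinate $w$ at $\zeta$.

For $\zeta\ne0$, the lattice $W_\zeta$ can be any lattice that is stable under $w^{m_\zeta}$, and it determines $W_{-\zeta}$. Such lattices are well known (cf.\ \cite{KLM}). The set $S=S(W_\zeta)$ satisfies $S+m_\zeta\subset S$, which means that the type is an $m_\zeta$-core. The lattice is generated over $\C[[w^{m_\zeta}]]$ by unique elements
\begin{equation}\label{gen}
w^s+\sum_{j>s,\ j\notin S}\gamma_{s,j}w^j,\qquad s\in S\setminus(S+m_\zeta),
\end{equation}
and the $\gamma_{s,j}$ are free.

At $\zeta=0$, the coordinate $w$ is odd in $z$, and $dz/z=c(w)^2dw/w$ for an even unit $c$. Multiplication by $c$ turns \eqref{form} into the standard form in $w$. So Theorem \ref{poly} applies, with $m_0$ in place of $n$. We obtain the following.

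\begin{corollary}\label{czero}
The solutions that tend to $p(\partial)$ as $x\to\infty$ are parametrized by these data:
\begin{enumerate}
\item a strict partition $\lambda$ with $S_\lambda+m_0\subset S_\lambda$, and a point of $\C^{d_{m_0}(\lambda)}$;
\item for each pair $\pm\zeta$ of non-zero critical points of $p$, an $m_\zeta$-core and the constants in \eqref{gen}.
\end{enumerate}
For $k>n$ there are no other algebraic solutions. For any $k$, the solutions whose coefficients $u_j$ vanish at infinity are exactly those given by the polynomial tau-functions of Theorem \ref{poly}.
\end{corollary}

Now let $r=1$. By the proof of Corollary \ref{cgrowth}, $F_1$ is a polynomial with $F_1(0)=0$. Conditions (ii) and (iii) then give
\begin{equation}\label{first}
F=A(z)z\partial_z+\tfrac12zA'(z)+p(z).
\end{equation}
Here $A\ne0$ is a polynomial of degree at most $n-k$, with $A(-z)=(-1)^{n-1}A(z)$. The function $p=z^n+\cdots$ is rational, with $p(-z)=(-1)^np(z)$.

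\begin{corollary}\label{cone}
If \eqref{first} is part of an admissible pair, then $p$ is a polynomial. Suppose that $p$ is a polynomial and that $A$ has only simple zeros. Put $q=\lfloor\frac12\deg A\rfloor$. Then the solutions with this $F$ correspond bijectively to the tuples $(\lambda;\nu^{(1)},\ldots,\nu^{(q)})$, where the $\nu^{(i)}$ are arbitrary partitions, and $\lambda$ is an arbitrary strict partition for odd $n$ and is empty for even $n$.

In particular, for odd $n>k$, a translate of every Schur $Q$-function gives a solution of \eqref{Lax}.
\end{corollary}
\pf Let $w=z-\zeta$ and $S=S(W_\zeta)$. Suppose that $F=w^{-m}I(w\partial_w)+\cdots$ with $m\ge1$ and $I\ne0$. Then $I$ vanishes on $S\setminus(S+m)$, and $\deg I\le1$. This forces $m=1$, $S=\Z_{\ge0}$ and $I(0)=0$. Hence $F_0$ has no poles, and $W_\zeta$ is trivial wherever $F_1(\zeta)\ne0$.

At a simple zero $\zeta$ of $F_1$, the operator $F$ has an eigenvector of each order $s\in\Z$, namely
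\[
e_s=\exp\int\frac{F_1'(\zeta)s+F_0(\zeta)-F_0(z)}{F_1(z)}\,dz .
\]
The eigenvalues $F_1'(\zeta)s+F_0(\zeta)$ are distinct. So the stable lattices are the closed spans of the $e_s$, $s\in S$, with $S$ balanced. For $\zeta\ne0$, the lattice $W_{-\zeta}=W_\zeta^\perp$ is then stable by (ii). This gives one partition for each of the $q$ pairs of non-zero roots of $A$.

If $n$ is odd, then $A(0)\ne0$ and $F$ is skew. At $\zeta=0$ we therefore have $(e_s,e_{s'})\ne0$ exactly when $s+s'=0$. This gives one choice of $W_0$ for each strict partition. If $n$ is even, then $F-p(0)$ maps $z^s$ to $A'(0)(s+\frac12)z^{s+1}+\cdots$. So $S+1\subset S$, and $W_0$ is trivial.

Finally, let $n$ be odd and take $F=z^n+\gamma z\partial_z$ with $\gamma\ne0$. Then $e_s=z^se^{-z^n/(n\gamma)}$. Hence $\tau_W$ is the $Q$-function of $\lambda$ (cf.\ \cite{Y}), with $t_n$ shifted by $1/(n\gamma)$.\epf

For $n=3$ and $k=5$, only $r=0$ occurs. We have $p=z^3+3bz$ and $[p^{5/3}]_{>0}=z^5+5bz^3+5b^2z$. If $b\ne0$, then $m_0=1$, and the critical points $\pm\sqrt{-b}$ have $m_\zeta=2$. The $2$-cores are the staircases $(N,N-1,\ldots,1)$. Corollary \ref{czero} and Proposition \ref{pfaff} now give the following.

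\begin{corollary}\label{cSK}
The solutions of the Sawada-Kotera equation \eqref{SK} that are algebraic in $x$ are exactly the functions
\[
u=b+2\frac{\partial^2}{\partial x^2}\log\tau_W(x+45b^2t,\ 45bt,\ 9t,\ 0,\ldots),\qquad b\in\C,
\]
where $W$ lies in one of these families:
\begin{enumerate}
\item $b=0$ and $\lambda=(3N-2,3N-5,\ldots,1)$, $N\ge1$, with $\deg_x\tau_W=\frac{N(3N-1)}2$ and $2N-1$ free constants;
\item $b=0$ and $\lambda=(3N-1,3N-4,\ldots,2)$, $N\ge0$, with $\deg_x\tau_W=\frac{N(3N+1)}2$ and $2N$ free constants;
\item $b\ne0$ and $W$ has type $(N,N-1,\ldots,1)$ at $\pm\sqrt{-b}$, $N\ge0$, with $\deg_x\tau_W=\frac{N(N+1)}2$ and $N$ free constants.
\end{enumerate}
\end{corollary}

\begin{example}
{\rm For $n=5$ and $k=3$ we have $\cL=\partial^5+u\partial^3+u_x\partial^2+v\partial$, and \eqref{Lax} reads
\[
\begin{aligned}
u_t&=3v_x-2u_{xxx}-\tfrac65uu_x,\\
v_t&=v_{xxx}+\tfrac35(uv_x-vu_x-uu_{xxx}-u_xu_{xx}-u_{xxxxx}).
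\end{aligned}
\]
For $F=z^5+\gamma z\partial_z$, the system \eqref{ODE} gives $\alpha=1$, $T_3=t$ and $T_1=\frac9{10}\gamma t^2$. Every strict partition yields an unbounded solution. For $\lambda=(1)$ it is
\[
u=3\gamma t-\frac{10}{y^2},\qquad v=\gamma y-\frac{18\gamma t}{y^2}-\frac{20}{y^4},\qquad y=x+\tfrac9{10}\gamma t^2 .
\]
Solutions with $r=2$ and with poles exist as well. Put $\vartheta=z\partial_z+z^3$ and $F=z^{-1}(\vartheta+N)(\vartheta-N-1)$. Let $W_0$ be the closed span of the series $z^se^{-z^3/3}$ with $-N\le s\le0$ or $s>N$, and let the other lattices be trivial. This pair is admissible, with $\lambda=(N,N-1,\ldots,1)$ and $h(s)=(1+s)^2$.}
\end{example}

\end{document}
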